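\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\begin{document}
\title{\textbf{Dynamic Optimization and Accuracy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lehmann's comparison of experiments to dynamic decision problems. More accurate signals raise the value of every finite-horizon, partially observed control problem whose optimal choices are monotone in beliefs. The state may be an affiliated vector of any dimension, and it may move by totally positive transitions that depend on the actions. The proof rests on a quadrangle inequality that implies a preference for accuracy and is preserved by monotone choice. In finite problems with a scalar state, a local form of monotonicity is necessary as well as sufficient for accuracy to be preferred at every history and belief. As consequences, a more accurate signal stream can imitate any strategy for all supermodular payoffs at once, improves every sequential test date by date, and raises the value of stopping, investment, and bandit problems. By contrast, monotone testing problems with one choice of follow-up test already generate the full Blackwell order.
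\end{abstract}
\newpage

\section{Introduction}

Information is often used over time. A firm adjusts its capacity as demand data arrive, a regulator decides when to end a trial, and an investor decides when to abandon a project. The Blackwell order ranks sources of information in all such problems, but few pairs of sources are comparable under it. Applied work therefore relies on the weaker \term{accuracy order} of \citet{Lehmann}, which is tailored to problems in which higher states call for higher actions. Lehmann's theorem, however, concerns a single decision.

\citet{YY} identify an obstacle to going further. An order of experiments can be described both by values and by belief transitions only if its test functions are closed under pointwise maximum. Under Bayes' rule, no strict weakening of the Blackwell order has this property. Yet the Bellman equation takes a maximum at every date.

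The obstacle matters even with two stages. Let there be three states with prior $(\frac14,\frac14,\frac12)$. A project pays $(-10,3,\frac12)$ if accepted and zero if rejected, so payoffs are single crossing. A binary signal is high with probabilities $(\frac14,\frac12,\frac34)$ under experiment $E$ and $(\frac13,\frac12,\frac12)$ under experiment $F$. Then $E$ is more accurate than $F$. Now let the agent, after seeing the signal, pay $1$ to learn the state if she wishes. Her value under $E$ is zero. Under $F$, she earns $\frac1{24}$ by paying after a high signal and rejecting after a low one.

This paper determines when such reversals can occur. They require a choice that is not monotone in beliefs. In the example, the agent investigates when the \emph{middle} state is likely.

\paragraph{Abstract Results.} Treat beliefs as unnormalized measures, so that pooling two signal realizations adds the corresponding beliefs. A value function $g$ respects the Blackwell order because it satisfies the triangle inequality $g(a+b)\le g(a)+g(b)$. The counterpart for the Lehmann order is the \term{quadrangle inequality}
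\[
g(a+x+b)+g(x)\le g(a+x)+g(x+b)\,,
\]
required whenever $a,x,b$ are increasing in the likelihood ratio order. Theorem~\ref{thm:quad} shows that this inequality implies a preference for accuracy. With a finite scalar state, it is equivalent to such a preference.

The functions that satisfy the inequality are not closed under arbitrary maxima. Our key structural result (Theorem~\ref{thm:max}) is that they are closed under every maximum whose maximizer is monotone in the belief. A local form of monotonicity is enough, and for piecewise linear functions it is also necessary.

\paragraph{Dynamic Comparisons of Experiments.} Backward induction now gives the main result (Theorem~\ref{thm:dynamic}). If optimal choices are locally monotone, then replacing any of the signals by more accurate ones raises the value of the problem. For finite problems with a scalar state, three properties coincide:
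\begin{itemize}
\item[(a)] Optimal choices are locally monotone at every history.
\item[(b)] Every continuation value satisfies the quadrangle inequality.
\item[(c)] At every history and belief, the agent prefers the more accurate of any two additional signals.
\end{itemize}

Theorem~\ref{thm:order} turns this into a characterization of the order itself. One experiment is more accurate than another if and only if each strategy based on the latter can be imitated, without anticipating future signals, by a strategy based on the former that does at least as well for \emph{all} supermodular payoffs. The theorem also gives an information description in which two beliefs interact at a time. By \citet{YY}, transitions of one belief at a time cannot give such a description.

Theorem~\ref{thm:collapse} shows that monotone payoffs cannot replace monotone choices. Fix any one-sided testing problem, and let the agent choose one follow-up test from a menu of monotone binary tests. An experiment is better for all such menus only if it is better in Blackwell's sense.

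\paragraph{Sequential Decisions.} Many standard models have monotone choices, and Section~\ref{sec:apps} treats several of them. Accuracy raises the value of optimal stopping and of investment with adjustment costs under a hidden Markov state. It raises Gittins indices and the value of a multi-armed bandit. It lowers the Bayes risk in Wald's sequential test. The last result has a prior-free counterpart (Proposition~\ref{prop:tests}). Given any sequential test and any indifference zone, a more accurate experiment supports a test that, by every date, errs less often outside the zone and has stopped more often inside it.

\paragraph{Related Literature.} We start from the impossibility result of \citet{YY} and ask which maxima a weakening of the Blackwell order does tolerate. The static theory of accuracy is developed by \citet{Lehmann}, \citet{Persico}, \citet{Jewitt}, \citet{QS}, \citet{AL}, and \citet{Kim}. \citet{DOS} allow multidimensional signals, and \citet{Wang} studies bundles of static problems. In these papers the agent acts after all the information has arrived. Lehmann's theorem cannot simply be applied to contingent plans, because payoff differences between plans need not be single crossing.

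The closest work to Theorem~\ref{thm:quad} is \citet{CK}. They characterize the differentiable measures of finite experiments that are monotone in the Lehmann order, by first-order conditions, and they treat posterior-separable measures as a special case. For smooth functions of a finite scalar state, the quadrangle inequality is thus another form of their condition. Our proof uses the view of an experiment as a list of curves for adjacent states, which is due to \citet{Jewitt}. Like \citet{CK}, it joins two experiments through intermediate ones with monotone likelihood ratios. The derivative-free form is needed here because value functions have kinks exactly where choices change. The main contribution of this paper is the closure theorem and its dynamic consequences. The name of the inequality comes from \citet{Yao}, and \citet{Tian} uses the same inequality for the cells of an interval partition.

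Dynamic comparisons in Blackwell's sense are studied by \citet{DeGroot}, \citet{Greenshtein}, and \citet{deO}. \citet{LL} rank experiments under sequential sampling when budgets are large or costs are small. Our comparisons hold at every cost and horizon. \citet{Lovejoy} and \citet{Rieder} develop likelihood ratio methods for partially observed control, and \citet{SM} describe the general method of passing a convex cone through the Bellman equation. The closest dynamic work is \citet{Krishnamurthy}, who proposes using the Lehmann order in controlled sensing. Theorem 3.4 of the arXiv version states a value comparison with no condition on the optimal policy. That statement does not hold, as we explain after Theorem~\ref{thm:collapse}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:abstract} states the two abstract results. Section~\ref{sec:dynamic} contains the dynamic comparisons, Section~\ref{sec:apps} the applications, and Section~\ref{sec:conclusion} closing remarks. Proofs not given in the text are in the appendix.

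\section{Primitives}\label{sec:model}

\paragraph{Notation.} The state space is $\Omega=\Omega_1\times\dots\times\Omega_d$, where each $\Omega_i\subseteq\R$ is Borel. It carries a product $\lambda$ of $\sigma$-finite measures. A \term{belief} is an element $x$ of $X:=L^1_+(\lambda)$. Write $|x|:=\int x\dd\lambda$ and $\ip{u}{x}:=\int ux\dd\lambda$. We say that the state is \term{finite and scalar} if $\Omega=\{1,\dots,n\}$ with counting measure, so that $X=\R^n_+$. Comparisons such as ``raises'' and ``prefers'' are weak throughout.

\paragraph{Ordered Beliefs.} A nonnegative function $\phi$ on a product of subsets of $\R$ is \term{log-supermodular} if $\phi(v)\phi(w)\le\phi(v\vee w)\phi(v\wedge w)$. A matrix with this property is called TP$_2$. A list of beliefs $(x_1,\dots,x_k)$ is \term{ordered} if $(j,\omega)\mapsto x_j(\omega)$ has a log-supermodular version. For $k=1$, we say that the belief is \term{affiliated}. When $d=1$, all beliefs are affiliated, and a list is ordered when it increases in the likelihood ratio order.

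Products and marginals of log-supermodular functions are log-supermodular \citep{KR}. This gives the first two facts below, and the third is in the same paper.
\begin{itemize}
\item[(O1)] An ordered list stays ordered when all entries are multiplied by the same nonnegative function of one coordinate.
\item[(O2)] If $(x_j)_j$ is ordered and $W$ is a TP$_2$ matrix, then $(\sum_jW_{ij}x_j)_i$ is ordered.
\item[(O3)] If $(x,x')$ is ordered and $|x|=|x'|=1$, then $\ip{u}{x}\le\ip{u}{x'}$ for every bounded nondecreasing $u$.
\end{itemize}

\paragraph{Experiments and Accuracy.} An experiment $F$ about $\theta\in\Theta\subseteq\R$ produces a real signal with a jointly Borel density $f_y(\theta)=f(y\mid\theta)$ with respect to a probability measure $\rho$. We write $e_y$ for the density of $E$, and use the same $\rho$ when comparing two experiments. Unless stated otherwise, experiments have \term{monotone likelihood ratios} (MLR): $f$ is log-supermodular. Supports may depend on the state.

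A \term{test} is a Borel function $\varphi$ from signals to $[0,1]$, with expectation $F_\theta\varphi$ in state $\theta$. We say that $E$ is \term{more accurate} than $F$, written $F\preceq_LE$, if for all $\theta<\theta'$ and every test $\varphi$ there is a test $\psi$ such that
\[
E_\theta\psi\le F_\theta\varphi\quad\text{and}\quad E_{\theta'}\psi\ge F_{\theta'}\varphi\,.\tag{\textbf{Accuracy}}
\]
That is, $E$ Blackwell dominates $F$ on each pair of states. This is the form of Lehmann's order given by \citet{Jewitt}.\footnote{For continuous signals, Lehmann's definition is that $E^{-1}(F(y\mid\theta)\mid\theta)$ is nondecreasing in $\theta$, where $E$ and $F$ denote distribution functions.} For example, consider a signal $m(\theta)+\xi$ with $m$ nondecreasing and $\xi$ log-concave. It becomes more accurate when $m$ is made steeper, or when $\xi$ is replaced by less dispersed log-concave noise.

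For an experiment about the coordinate $\omega_i$, we regard $f_y$ as a function on $\Omega$. The posterior after signal $y$ is then $xf_y$, and its mass is the density of that signal.

\paragraph{Value Functions.} A \term{value function} is a sublinear, Lipschitz function $g:X\to\R$. The indirect utility $\sup_\alpha\ip{u_\alpha}{x}$ of any decision problem with bounded payoffs is an example. It is \term{polyhedral} if there are finitely many $u_\alpha$. Define
\[
[g*F](x):=\int g(xf_y)\,\rho(\dd y)\,.\tag{\textbf{Value of an Experiment}}
\]
We say that $g$ \term{respects accuracy} if $[g*F](x)\le[g*E](x)$ for all affiliated $x$ and all experiments $F\preceq_LE$ about the same coordinate. Let $\Q$ be the set of value functions such that
\[
g(a+x+b)+g(x)\le g(a+x)+g(x+b)\quad\text{for all ordered }(a,x,b)\,.\tag{\textbf{Quadrangle}}
\]
Think of $a$ as bad news, $x$ as middling news, and $b$ as good news. The inequality says that separating the bad news from the rest is worth less once the good news has been separated.

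\paragraph{Monotone Choices.} Let $(G_\alpha)_{\alpha\in A}$ be a finite family of value functions. An action is \term{optimal} at $x$ if it maximizes $G_\alpha(x)$. The family is \term{monotone} if $A$ can be linearly ranked so that, for every ordered pair $(x,x')$ of nonzero beliefs, the highest optimal action at $x'$ is at least the highest optimal action at $x$.

The family is \term{locally monotone} if, for every ordered $(a,x,b)$ with $x\ne0$, some action is optimal at both
\[
a+x+\eps b\quad\text{and}\quad(1-\eps)a+x\quad\text{for all small }\eps\ge0\,.\tag{\textbf{Local Monotonicity}}
\]
In words, one action stays optimal both when a little good news is added and when a little bad news is removed. No ranking of the actions is involved.

\paragraph{Dynamic Problems.} A Markov kernel $M$ on $\Omega$ is a \term{totally positive transition} if the induced map $x\mapsto xM$ takes $X$ into $X$ and ordered triples into ordered triples. Examples are the identity and every kernel with a log-supermodular density. Taking some entries to be zero shows that such a kernel also preserves ordered pairs and affiliation.

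A \term{dynamic problem} is a finite tree of action histories. At a nonterminal history $h$, the agent chooses $\alpha$ from a finite set $A_h$ and earns a bounded payoff $r_{h\alpha}(\omega)$. The state then moves by a totally positive transition $M_{h\alpha}$. Finally, she observes an experiment $F_{h\alpha}$ about one coordinate of the new state. She learns only from these signals. The values are $V_h=0$ at terminal histories and otherwise
\[
V_h=\max_{\alpha\in A_h}G_{h\alpha}\,,\qquad G_{h\alpha}(x):=\ip{r_{h\alpha}}{x}+[V_{h\alpha}*F_{h\alpha}](xM_{h\alpha})\,.\tag{\textbf{Bellman}}
\]
Discounting is absorbed into the payoffs. Histories with a single action allow for an initial signal, or for several signals in one period. The problem is (locally) monotone if $(G_{h\alpha})_{\alpha\in A_h}$ is (locally) monotone at every $h$. It is \term{finite} if the state is finite and scalar and every experiment has finitely many signals.

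\section{Abstract Results}\label{sec:abstract}

\begin{theorem}[Quadrangle Theorem]\label{thm:quad}
For a value function $g$, consider the statements:
\begin{itemize}
\item[(a)] $g\in\Q$.
\item[(b)] $g$ respects accuracy.
\item[(c)] $g$ respects accuracy among experiments with two signals.
\end{itemize}
Then $(a)\implies(b)\implies(c)$. If the state is finite and scalar, all three are equivalent.
\end{theorem}

Here is the idea behind $(a)\implies(b)$. With finitely many states, an MLR experiment is determined by one convex curve in the unit square for each pair of adjacent states. Greater accuracy lowers these curves. If all curves but one are held fixed, the value of the experiment is a length of the remaining curve, measured by a sublinear function of direction that varies across the square. The quadrangle inequality ensures that it varies in such a way that a chord is never longer than the convex arc below it. Cutting off arcs one at a time turns the more accurate experiment into the less accurate one, and no cut raises the value.

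\subsection{Closure under Monotone Choice}

The set $\Q$ is a convex cone, and it contains all bounded linear functions. It is also preserved by experiments and transitions:
\begin{equation}\label{eq:closure}
g\in\Q\quad\implies\quad g*F\in\Q\quad\text{and}\quad\big(x\mapsto g(xM)\big)\in\Q\,.
\end{equation}
For the first claim, apply the quadrangle inequality to $(af_y,xf_y,bf_y)$, which is ordered by (O1), and integrate over $y$. The second claim holds by the definition of $M$. The only remaining operation in the Bellman equation is the maximum.

\begin{theorem}[Closure Theorem]\label{thm:max}
Let $(G_\alpha)_{\alpha\in A}$ be a finite family in $\Q$, and consider the statements:
\begin{itemize}
\item[(a)] The family is monotone.
\item[(b)] The family is locally monotone.
\item[(c)] $\max_\alpha G_\alpha\in\Q$.
\end{itemize}
Then $(a)\implies(b)\implies(c)$. If every $G_\alpha$ is polyhedral, then $(b)$ and $(c)$ are equivalent.
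\end{theorem}

The quadrangle inequality says that the marginal value of good news rises as bad news is removed. This holds while the action is fixed, since each $G_\alpha$ is in $\Q$. It could fail only when removing bad news causes a switch to an action that benefits less from good news. Local monotonicity rules out such a switch.

\begin{rmk}\label{rmk:positive}
If the state is finite and scalar, then $(c)$ follows as soon as monotonicity holds for ordered pairs of strictly positive beliefs. This is shown at the end of the proof.
\end{rmk}

\section{Dynamic Comparisons of Experiments}\label{sec:dynamic}

\begin{theorem}[Dynamic Lehmann Theorem]\label{thm:dynamic}
For a dynamic problem, consider the statements:
\begin{itemize}
\item[(a)] The problem is locally monotone.
\item[(b)] $V_h\in\Q$ for every $h$.
\item[(c)] $V_h$ respects accuracy for every $h$.
\end{itemize}
Then $(a)\implies(b)\implies(c)$, and all three are equivalent if the problem is finite.

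Moreover, under $(c)$, replacing any of the experiments by more accurate ones raises the value at every history and every affiliated belief. Replacing any of them by less accurate ones lowers it.
\end{theorem}

\begin{proof}
Assume $(a)$. If $V_{h\alpha}\in\Q$ for all $\alpha\in A_h$, then every $G_{h\alpha}$ is in $\Q$ by \eqref{eq:closure}. Hence $V_h\in\Q$ by Theorem~\ref{thm:max}, and backward induction gives $(b)$. Theorem~\ref{thm:quad} shows that $(b)$ implies $(c)$. In a finite problem every $G_{h\alpha}$ is polyhedral, so the converses follow from those in Theorems~\ref{thm:quad} and~\ref{thm:max}.

Now assume $(c)$. Let $V'$ be the values when each $F_{h\alpha}$ is replaced by a more accurate $E_{h\alpha}$. Suppose that $V'_{h\alpha}\ge V_{h\alpha}$ on affiliated beliefs. Updating preserves affiliation by (O1), so on affiliated beliefs
\[
V'_{h\alpha}*E_{h\alpha}\ \ge\ V_{h\alpha}*E_{h\alpha}\ \ge\ V_{h\alpha}*F_{h\alpha}\,.
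\]
Transitions preserve affiliation too, so $V'_h\ge V_h$ on affiliated beliefs. For less accurate experiments, both inequalities are reversed.
\end{proof}

Only one of the two problems being compared needs monotone choices. The comparison also passes to limits of values. In particular, it holds for a discounted infinite-horizon problem with bounded payoffs whose finite truncations are monotone.

\subsection{Which Order Do Monotone Problems Induce?}

We next describe the Lehmann order in terms of strategies and in terms of beliefs. Call a bounded payoff $u(\alpha,\omega)$, where $\alpha$ is a vector of real actions, \term{supermodular} if
\begin{equation}\label{eq:super}
u(\alpha\vee\alpha',\omega')+u(\alpha\wedge\alpha',\omega)\ge u(\alpha,\omega)+u(\alpha',\omega')\quad\text{whenever }\omega\le\omega'\,.
\end{equation}
An \term{environment} consists of a state space, an affiliated prior, finite sets $A_1,\dots,A_T\subset\R$, and coordinates $i(1),\dots,i(T)$ with values in $\Theta$. At date $t$ the agent sees a conditionally independent signal about $\omega_{i(t)}$ and then chooses $\alpha_t\in A_t$. The coordinates may all coincide, as with a fixed parameter, or they may trace the path of an affiliated process.

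We say that $E$ \term{imitates} $F$ if the following holds in every environment. For each strategy that uses signals from $F$, there is one randomized strategy that uses signals from $E$ and yields at least the same expected payoff for every supermodular $u$.

For finite $\Theta$, fix a full-support prior, and let $\mu_E$ and $\mu_F$ be the distributions of normalized posteriors. Write $[z]:=|z|\delta_{z/|z|}$ for $z\in\R^\Theta_+$, with $[0]:=0$. An \term{uncrossing} is a signed measure
\[
[a+x]+[x+b]-[x]-[a+x+b]\,,\qquad(a,x,b)\text{ ordered}\,.\tag{\textbf{Uncrossing}}
\]
It replaces the two messages ``middling'' and ``anything'' by ``not good'' and ``not bad.''

\begin{theorem}[Descriptions of the Lehmann Order]\label{thm:order}
For experiments $E$ and $F$ about $\Theta$, statements $(a)$--$(c)$ are equivalent. If $\Theta$ is finite, they are also equivalent to $(d)$.
\begin{itemize}
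\item[(a)] $F\preceq_LE$.
\item[(b)] In every locally monotone dynamic problem with an affiliated prior, replacing $F$ by $E$ at any set of histories raises the value.
\item[(c)] $E$ imitates $F$.
\item[(d)] $\mu_E-\mu_F$ is in the weak-* closure of the finite sums of uncrossings.
\end{itemize}
\end{theorem}

Statement $(c)$ plays the role of garbling in Blackwell's theorem, since the improving strategy does not depend on the payoff. Statement $(d)$ is a representation by transfers in the sense of \citet{Muller}. An uncrossing with $x=0$ is an ordinary mean-preserving split. The uncrossings with $x\ne0$ start from two beliefs, which is why $(d)$ is compatible with the impossibility result of \citet{YY}.

\subsection{What If the Agent Chooses Her Experiments?}

Let the state be finite and scalar, with a full-support prior. Fix a nondecreasing, nowhere zero $\Delta$ with $\Delta(1)<0<\Delta(n)$. Accepting pays $\Delta(\theta)$ and rejecting pays zero. In a \term{follow-up problem}, the agent sees an initial signal and then picks one pass--fail test from a finite menu. She observes its result and accepts or rejects. Each test on the menu is free and has a pass probability that is nondecreasing in $\theta$. Thus payoffs are supermodular and every follow-up experiment has MLR.

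\begin{theorem}[Return to the Blackwell Order]\label{thm:collapse}
Let $E$ and $F$ have strictly positive densities, with or without MLR. Then $E$ is at least as valuable as $F$, as the initial signal of every follow-up problem, if and only if $E$ Blackwell dominates $F$.
\end{theorem}

So total positivity and monotone payoffs do not make the Lehmann order valid in sequential design.\footnote{Nor do increasing rewards, which is the assumption in Theorem 3.4(1) of \citet{Krishnamurthy}. Take the two experiments of the introduction, a fixed state with a uniform prior, and two actions with rewards $(3,6,9)$ and $(2,8,8)$ that generate the same signal. One signal from $E$ is worth $0$ for the next decision, and one from $F$ is worth $\frac1{18}$. For a small discount factor, $F$ therefore has the higher value.} One classical conclusion does survive. \citet{DeGroot} shows that a Blackwell-best experiment should be used at every stage. In monotone problems, it is enough for the experiment to be the most accurate.

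\begin{cor}
In a locally monotone problem with an affiliated prior, the agent gains nothing from the option to substitute less accurate experiments, even if she may do so in response to past signals.
\end{cor}

Indeed, by Theorem~\ref{thm:dynamic}(c), the original values still solve the Bellman equation of the enlarged problem on affiliated beliefs.

\section{Sequential Decisions}\label{sec:apps}

\subsection{General Framework}

A dynamic problem is \term{supermodular} if it has three properties. The feasible action paths form a sublattice of $A_1\times\dots\times A_T$, with each $A_t\subset\R$ finite. Each period payoff $r_t(\alpha_1,\dots,\alpha_t,\omega)$ satisfies \eqref{eq:super}. The transitions and experiments depend on the date but not on the actions.

\begin{prop}[Supermodular Problems]\label{prop:super}
Every supermodular problem is monotone. Hence its value at any affiliated prior rises with the accuracy of each signal.
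\end{prop}

The first sentence follows from standard arguments of \citet{Topkis} and \citet{Lovejoy}, which we include for completeness. The second follows from Theorem~\ref{thm:dynamic}.

\subsection{Economic Applications}

\paragraph{Stopping and Investment.} Let $A_t=\{0,1\}$, require action paths to be nonincreasing, and let the period payoff be $\alpha_tr_t(\omega)$ with $r_t$ nondecreasing. This is optimal exit from a project whose quality is a hidden Markov process. Nondecreasing paths give optimal entry instead. More generally, a firm may choose capacity $\alpha_t$ on a grid, earn a supermodular profit, and pay a convex cost of $\alpha_t-\alpha_{t-1}$, with or without irreversibility. Proposition~\ref{prop:super} covers all of these cases. In the stopping problems, accuracy raises the value of waiting and leaves the value of stopping unchanged. It therefore enlarges the waiting region.

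\paragraph{Multi-Armed Bandits.} Consider finitely many independent arms and a discount factor $\beta<1$. Each arm has a hidden scalar state and a bounded reward that is nondecreasing in that state. When an arm is played, its state moves by a totally positive transition and the agent observes an experiment about it. She learns nothing else about the arm.

\begin{prop}[Bandits]\label{prop:bandit}
Making the experiment of one arm more accurate raises its Gittins index at every belief. It also raises the value of the bandit problem.
\end{prop}

\paragraph{Sequential Testing.} The state is fixed. At each date up to a deadline, the agent may reject and get zero, accept and get $\Delta(\omega)$, or pay $c\ge0$ for another signal. The discount factor is $\beta\in(0,1]$. With $\beta=1$ and $\Delta$ a step function, this is Wald's test of a one-sided composite hypothesis.

\begin{prop}[Wald's Problem]\label{prop:wald}
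If $\Delta$ is bounded and nondecreasing, then Wald's problem is monotone. Hence its value rises with accuracy for every affiliated prior, cost, discount factor, and deadline.
\end{prop}

The example in the introduction shows that single crossing of $\Delta$ would not be enough.

There is also a comparison that involves no prior and no deadline. A \term{sequential test} draws independent signals from an experiment about $\theta$. At a randomized stopping time, possibly infinite, it declares ``low'' or ``high.'' Let $L_t(\theta)$ and $H_t(\theta)$ be the probabilities that it has made each declaration after at most $t$ signals.

\begin{prop}[Uniform Improvement of Sequential Tests]\label{prop:tests}
Let $F\preceq_LE$, and fix states $\theta_0<\theta_1$. For every sequential test $(L,H)$ based on $F$, there is a sequential test $(L',H')$ based on $E$ such that, for all $t\ge0$:
\begin{itemize}
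\item[(i)] $L'_t(\theta)\ge L_t(\theta)$ and $H'_t(\theta)\le H_t(\theta)$ for all $\theta\le\theta_0$;
\item[(ii)] $L'_t(\theta)\le L_t(\theta)$ and $H'_t(\theta)\ge H_t(\theta)$ for all $\theta\ge\theta_1$;
\item[(iii)] $L'_t(\theta)+H'_t(\theta)\ge L_t(\theta)+H_t(\theta)$ for all $\theta\in[\theta_0,\theta_1]$.
\end{itemize}
\end{prop}

The original test need not be optimal or monotone. Part (iii) says that the new test has a stochastically smaller sample size at every state in the indifference zone.

\section{Conclusion}\label{sec:conclusion}

The test functions of the Lehmann order are not closed under all maxima, but they are closed under those that monotone behavior produces. This is enough to carry Lehmann's theorem to stopping, investment, bandit, and sequential testing problems. In finite problems, local monotonicity is the exact condition for accuracy to be preferred at every history and belief. When the agent chooses freely among monotone experiments, only Blackwell comparisons remain. We have not treated games, or infinite-horizon problems whose optimal policy is monotone although their truncations are not.

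\appendix
\section{Omitted Proofs}

\subsection{Technical Lemmas}

For $\eta\in(0,1)$, let $K_\eta$ be the $n\times n$ stochastic matrix whose $i$th row is proportional to $(\eta^{(i-j)^2})_j$. It is strictly positive and TP$_2$, and it tends to the identity as $\eta\downarrow0$. For an experiment $E$ on $\{1,\dots,n\}$ and a stochastic matrix $K$, let $KE$ have density $\sum_jK(i,j)e_y(j)$ in state $i$.

A \term{cutoff test} equals $0$ below some signal $y_0\in[-\infty,\infty]$ and $1$ above it. In any given state, cutoff tests attain every expectation in $[0,1]$. We use the following form of the Neyman--Pearson lemma. If $E$ has MLR, $j<j'$, and $\psi$ is a cutoff test with $E_j\psi>0$, then $\psi$ maximizes $E_{j'}\psi'$ among tests with $E_j\psi'\le E_j\psi$. The condition $E_j\psi>0$ is not needed when the two states have the same support.

\begin{lemma}\label{lem:smooth}
Let $F\preceq_LE$ be experiments on $\{1,\dots,n\}$, and let $K=K_\eta$. Then $KF$ and $KE$ have MLR and bounded likelihood ratios, and $KF\preceq_LKE$.
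\end{lemma}

\begin{proof}
MLR is preserved because products and marginals of log-supermodular functions are log-supermodular. The likelihood ratios are bounded because $K$ is strictly positive.

Fix $i<i'$ and a test $\varphi$ for $KF$, which we may take to be a cutoff test. Choose a cutoff test $\psi$ with $(KE)_i\psi=(KF)_i\varphi$, and put $D(j):=E_j\psi-F_j\varphi$. Suppose that $D(j)>0$ and $j'>j$. By accuracy, some test $\psi'$ has $E_j\psi'\le F_j\varphi<E_j\psi$ and $E_{j'}\psi'\ge F_{j'}\varphi$. The Neyman--Pearson lemma then gives $D(j')\ge0$.

Hence there is a $k$ with $D(j)\le0$ for $j<k$ and $D(j)\ge0$ for $j>k$. Let $c:=K(i',k)/K(i,k)$. Since $\sum_jK(i,j)D(j)=0$ and $K$ is TP$_2$,
\[
(KE)_{i'}\psi-(KF)_{i'}\varphi=\sum_j\big(K(i',j)-cK(i,j)\big)D(j)\ge0\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:finite}
Let $g:\R^n_+\to\R$ be continuous and positively homogeneous, and let it satisfy the quadrangle inequality. If $F\preceq_LE$ are experiments on $\{1,\dots,n\}$, then
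\[
\int g(f_y)\rho(\dd y)\le\int g(e_y)\rho(\dd y)\,.
\]
\end{lemma}

\begin{proof}
We have $|g(z)|\le C|z|$ for some $C$. By Lemma~\ref{lem:smooth} and dominated convergence, we may therefore assume that both experiments have bounded likelihood ratios. Derivatives of curves are right derivatives throughout.

\medskip\noindent\textbf{Step 1: Experiments as curves.} Let $\mathcal R$ be the set of convex increasing bijections of $[0,1]$ whose slopes are bounded away from $0$ and $\infty$. Given $R_1,\dots,R_{n-1}\in\mathcal R$, set $q_1(u):=u$, $q_{k+1}:=R_k\circ q_k$, and
\[
J(R_1,\dots,R_{n-1}):=\int_0^1g\big(q_1'(u),\dots,q_n'(u)\big)\dd u\,.
\]
For the experiment $E$, let $y(u)$ be the quantile function of the signal in state $1$. Put
\[
q_j(u):=\int_0^u\frac{e_{y(v)}(j)}{e_{y(v)}(1)}\dd v\,,\qquad R_k^E:=q_{k+1}\circ q_k^{-1}\,.
\]
By MLR, $R^E_k\in\mathcal R$. By homogeneity, $\int g(e_y)\rho(\dd y)=J(R_1^E,\dots,R_{n-1}^E)$. By the Neyman--Pearson lemma, $1-R_k^E(s)$ is the largest value of $E_{k+1}\psi$ among tests with $E_k\psi\le1-s$. Thus accuracy gives $R_k^E\le R_k^F$ for all $k$. It suffices to show that $J$ is nonincreasing in each argument.

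Fix $k$ and all curves other than $R=R_k$. For $s,t\in[0,1)$, define $L(s),U(t)\in\R^n_+$ by
\[
L_j(s):=\prod_{i=j}^{k-1}\frac1{R_i'\big(q_i\circ q_k^{-1}(s)\big)}\quad(j\le k)\,,\qquad
U_j(t):=\prod_{i=k+1}^{j-1}R_i'\big(q_i\circ q_{k+1}^{-1}(t)\big)\quad(j>k)\,,
\]
with all other entries zero. These vectors do not depend on $R$. Let
\[
\gamma(s,t;p,q):=g\big(pL(s)+qU(t)\big)\,,\qquad p,q\ge0\,.
\]
The substitution $s=q_k(u)$ gives
\begin{equation}\label{eq:length}
J=\int_0^1\gamma\big(s,R(s);1,R'(s)\big)\dd s\,.
\end{equation}

\medskip\noindent\textbf{Step 2: Three properties of $\gamma$.} Every factor in $L_j$ is nonincreasing in $s$, and every factor in $U_j$ is nondecreasing in $t$. So for $s<s'$, the ratio $L_j(s)/L_j(s')$ is at least $1$ and nonincreasing in $j\le k$. For $t<t'$, the ratio $U_j(t')/U_j(t)$ is at least $1$ and nondecreasing in $j>k$. A triple $(a,x,b)$ with $x$ strictly positive is ordered when $a/x$ is nonincreasing and $b/x$ is nondecreasing. The quadrangle inequality now yields the following.
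\begin{itemize}
\item[(i)] $\gamma$ is sublinear in $(p,q)$. Indeed, any two vectors of the form $pL(s)+qU(t)$ are ordered one way or the other, and the quadrangle inequality with $x=0$ applies.
\item[(ii)] For $0<p<p'$ and $q>0$, the difference $\gamma(s,t;p',q)-\gamma(s,t;p,q)$ is nonincreasing in $t$. For $t<t'$, use
\[
a=(p'-p)L(s)\,,\quad x=pL(s)+qU(t)\,,\quad b=q\big(U(t')-U(t)\big)\,.
\]
\item[(iii)] For $p>0$ and $0<q<q'$, the difference $\gamma(s,t;p,q')-\gamma(s,t;p,q)$ is nondecreasing in $s$. For $s<s'$, use
\[
a=p\big(L(s)-L(s')\big)\,,\quad x=pL(s')+qU(t)\,,\quad b=(q'-q)U(t)\,.
\]
\end{itemize}

\medskip\noindent\textbf{Step 3: Replacing an arc by its chord does not raise $J$.} Let $\ell$ be the chord of $R$ from $(s_0,t_0)$ to $(s_1,t_1)$, with slope $m>0$. At $(p,q)=(1,m)$, let $A(s,t)$ be the right derivative of $\gamma$ in $p$, and let $B(s,t)$ be its left derivative in $q$. Both are bounded Borel functions. By (ii), $A$ is nonincreasing in $t$. By (iii), $B$ is nondecreasing in $s$.

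By (i), the subdifferential of $\gamma(s,t;\cdot)$ at $(1,m)$ is a segment in the line $\{(v,w):v+mw=\gamma(s,t;1,m)\}$. The endpoint with the largest $v$ has the smallest $w$, so it equals $(A,B)$. Hence
\[
\gamma(s,t;1,r)\ge A(s,t)+rB(s,t)\quad\text{for all }r\ge0\,,
\]
with equality at $r=m$. Since $R\le\ell$ on $[s_0,s_1]$ and $R^{-1}\ge\ell^{-1}$ on $[t_0,t_1]$,
\begin{align*}
\int_{s_0}^{s_1}\gamma\big(s,R(s);1,R'(s)\big)\dd s
&\ge\int_{s_0}^{s_1}A\big(s,R(s)\big)\dd s+\int_{t_0}^{t_1}B\big(R^{-1}(t),t\big)\dd t\\
&\ge\int_{s_0}^{s_1}A\big(s,\ell(s)\big)\dd s+\int_{t_0}^{t_1}B\big(\ell^{-1}(t),t\big)\dd t\\
&=\int_{s_0}^{s_1}\gamma\big(s,\ell(s);1,m\big)\dd s\,.
\end{align*}

\medskip\noindent\textbf{Step 4: Passing to the limit.} Let $R\le\widetilde R$ in $\mathcal R$. Let $\ell_1,\ell_2,\dots$ be supporting lines of $\widetilde R$ at a dense sequence of points in $(0,1)$, and set $R^N:=\max\{R,\ell_1,\dots,\ell_N\}$. Each $R^N$ either equals $R^{N-1}$ or is obtained from it by replacing an arc with its chord. So $J(R^N)\le J(R)$ by Step 3.

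The convex functions $R^N$ have uniformly bounded slopes and converge to $\widetilde R$, so their derivatives converge almost everywhere. The entries of $U$ are monotone and $\widetilde R$ is injective, so $U$ is continuous at $\widetilde R(s)$ for all but countably many $s$. Dominated convergence in \eqref{eq:length} gives $J(\widetilde R)=\lim_NJ(R^N)\le J(R)$.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $(x,x')$ be ordered with $|x|=|x'|=1$, and let $F$ be an experiment about one coordinate. Then the normalized posteriors from $x$ and $x'$ can be coupled so that they form an ordered pair almost surely.
\end{lemma}

\begin{proof}
Write $(x_1,x_2)=(x,x')$. The function $(j,y,\omega)\mapsto x_j(\omega)f_y(\omega)$ is log-supermodular. Integrating out $\omega$ shows that the two signal distributions are ordered by likelihood ratio. So the signals can be coupled with $y\le y'$. Restricting the same function to the chain $\{(1,y),(2,y')\}$ shows that $(xf_y,x'f_{y'})$ is ordered.
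\end{proof}

The last lemma is a standard form of the minimax theorem.

\begin{lemma}\label{lem:fan}
Let $\mathcal F$ be a family of continuous affine functions on a compact convex set $\Sigma$. Suppose that each finite nonnegative combination of members of $\mathcal F$ is nonnegative somewhere on $\Sigma$. Then all members are nonnegative at a common point.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some $\phi_1,\dots,\phi_m\in\mathcal F$ have no such point. The image of $\Sigma$ under $(\phi_1,\dots,\phi_m)$ is then compact, convex, and disjoint from $\R^m_+$. Strict separation gives a nonnegative combination that is negative on all of $\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quad}}

$(a)\implies(b)$: Let $x$ be affiliated with $|x|=1$, and let $F\preceq_LE$ be about $\theta=\omega_i$. Let $\pi$ be the distribution of $\theta$ under $x$. Partition $\Omega_i$ into intervals $I_1<\dots<I_n$ and choose points $\theta_k\in I_k$. By (O2), applied to the list $(x\ind\{\omega_i\in I_k\})_k$, the function
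\[
\widetilde g(z):=g\Big(x\sum_kz_k\ind\{\omega_i\in I_k\}\Big)
\]
satisfies the quadrangle inequality on $\R^n_+$. Let $\widetilde E$ and $\widetilde F$ draw their signals as if the state were $\theta_k$ whenever $\theta\in I_k$. Lemma~\ref{lem:finite}, applied to $\widetilde g$, gives $[g*\widetilde F](x)\le[g*\widetilde E](x)$.

It remains to approximate. If $C$ is a Lipschitz constant of $g$, then
\[
\big|[g*E](x)-[g*\widetilde E](x)\big|\le C\sum_k\int_{I_k}\big\|e(\cdot\mid\theta)-e(\cdot\mid\theta_k)\big\|_{L^1(\rho)}\,\pi(\dd\theta)\,.
\]
Draw $\theta_k$ from $\pi(\cdot\mid I_k)$ whenever $\pi(I_k)>0$. By the triangle inequality, the expectation of the sum is at most
\[
2\int\|e(\cdot\mid\theta)-s(\theta)\|_{L^1(\rho)}\,\pi(\dd\theta)
\]
for every $L^1(\rho)$-valued function $s$ that is constant on each $I_k$. Step functions on finitely many intervals are dense in $L^1(\pi;L^1(\rho))$. The same holds for $F$. So the partition and the points can be chosen to make both errors arbitrarily small.

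\medskip\noindent$(b)\implies(c)$ is immediate.

\medskip\noindent$(c)\implies(a)$ for a finite scalar state: Let $(a,x,b)$ be ordered. If $x=0$, the quadrangle inequality is sublinearity. Otherwise the triple is the limit of the ordered triples $(aK_\eta,xK_\eta,bK_\eta)$, so we may assume that $x$ is strictly positive. After a further small change in $a$, we may assume that $a/x$ is positive and strictly decreasing.

Then $a/(x+tb)$ is strictly decreasing for every $t\in[0,1]$. By compactness, there is an $N$ such that, with $w:=b/N$, the ratio $(a+w)/(x+tb)$ is decreasing for all $t\in[0,1]$. Fix $j\in\{0,\dots,N-1\}$ and let $z:=x+jw$. The strictly positive vectors
\[
a+z\,,\qquad a+z+w\,,\qquad z\,,\qquad z+w
\]
are then increasing in the likelihood ratio order.

Take the prior $a+2z+w$. Let $E$ be the binary experiment whose posteriors are the two outer vectors, and let $F$ have the two inner ones. On every pair of states, both likelihood ratios of $F$ lie between those of $E$. Hence $E$ Blackwell dominates $F$ on that pair, and $F\preceq_LE$. By $(c)$,
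\[
g(a+z+w)-g(z+w)\le g(a+z)-g(z)\,.
\]
Chaining these inequalities over $j$ gives the quadrangle inequality. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:max}}

Let $g:=\max_\alpha G_\alpha$, which is a value function. Fix an ordered triple $(a,x,b)$. We may assume $x\ne0$, since for $x=0$ the quadrangle inequality is sublinearity. By (O2), the triple
\begin{equation}\label{eq:triple}
(\delta a,\ sa+x+tb,\ \eps b)
\end{equation}
is ordered for all $\delta,s,t,\eps\ge0$.

\medskip\noindent$(a)\implies(b)$: Let $z:=a+x$, and let $\alpha$ be the highest optimal action at $z$. By (O2), the pairs $(z,z+\eps b)$ and $(z,z-\eps a)$ are ordered for $\eps\in[0,1]$. So the highest optimal action at each perturbed belief is at least $\alpha$. For small $\eps$, that action is also optimal at $z$, by continuity and finiteness of $A$. It therefore equals $\alpha$. This step does not use $G_\alpha\in\Q$.

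\medskip\noindent$(b)\implies(c)$: For a value function $G$, let
\[
D_bG(z):=\lim_{\eps\downarrow0}\frac{G(z+\eps b)-G(z)}{\eps}=\inf_{\eps>0}\frac{G(z+\eps b)-G(z)}{\eps}\,.
\]
This is upper semicontinuous in $z$, as an infimum of continuous functions. Fix $t\in[0,1]$, and put $z(s):=sa+x+tb$ and $\phi(s):=D_bg(z(s))$. By \eqref{eq:triple} and the quadrangle inequality for $G_\alpha$, the function $s\mapsto D_bG_\alpha(z(s))$ is nonincreasing.

Fix $s\in(0,1]$ and apply local monotonicity to $(sa,x+tb,b)$. It gives an action $\alpha$ that is optimal at $z(s)+\eps b$ and at $z(s-\delta)$ for all small $\eps,\delta\ge0$. For such $\delta$,
\begin{equation}\label{eq:left}
\phi(s)=D_bG_\alpha(z(s))\le D_bG_\alpha(z(s-\delta))\le\phi(s-\delta)\,.
\end{equation}
The last inequality holds because $G_\alpha\le g$, with equality at $z(s-\delta)$.

The set $\{s\in[0,1]:\phi(s)\ge\phi(1)\}$ is closed, by upper semicontinuity. By \eqref{eq:left}, its least element cannot be positive. Hence $\phi(0)\ge\phi(1)$, that is,
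\[
D_bg(x+tb)\ge D_bg(a+x+tb)\,.
\]
Integrating over $t\in[0,1]$ gives $g(x+b)-g(x)\ge g(a+x+b)-g(a+x)$.

\medskip\noindent$(c)\implies(b)$ for polyhedral $G_\alpha$: The function $g$ is the maximum of the finitely many linear pieces of the $G_\alpha$. Let $z:=a+x$. Choose $\eps\in(0,1)$ so small that every piece attaining the maximum at $z-\eps a+\eps b$ also attains it at $z$. Let $u$ be such a piece, belonging to $G_\alpha$. The quadrangle inequality for $(\eps a,z-\eps a,\eps b)$ gives
\[
g(z+\eps b)+g(z-\eps a)\le g(z)+g(z-\eps a+\eps b)=\ip{u}{z+\eps b}+\ip{u}{z-\eps a}\,.
\]
So the nonnegative convex function $g-\ip{u}{\cdot}$ vanishes at $z$, at $z+\eps b$, and at $z-\eps a$. It then vanishes on the segments joining them, and $\alpha$ is optimal on those segments.

\medskip
Finally, consider Remark~\ref{rmk:positive}. If $x$ is strictly positive, the proof of $(a)\implies(b)\implies(c)$ for the triple $(a,x,b)$ uses only strictly positive beliefs. Every ordered triple with $x\ne0$ is the limit of the triples $(aK_\eta,xK_\eta,bK_\eta)$, whose middle entries are strictly positive. \hfill\qedsymbol

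\subsection{Proof of Theorem~\ref{thm:order}}

$(a)\implies(b)$ is part of Theorem~\ref{thm:dynamic}.

\medskip\noindent$(a)\implies(c)$: Fix an environment and a strategy $\sigma_F$ for $F$. A randomized strategy for $E$ is a family of functions $\sigma(\alpha\mid y_1,\dots,y_T)\ge0$ that sum to one over $\alpha$, such that the sum over $\alpha_{t+1},\dots,\alpha_T$ depends only on the first $t$ signals. These families form a convex, weak-* compact set $\Sigma$ in a finite product of copies of $L^\infty(\rho^T)$.

For supermodular $u$, let $\phi_u(\sigma)$ be the expected payoff of $\sigma$ minus that of $\sigma_F$. This is affine and weak-* continuous in $\sigma$, and linear in $u$. Paying $u$ at the last date defines a supermodular problem with identity transitions. So $\max_\Sigma\phi_u\ge0$ by Proposition~\ref{prop:super}, whose proof does not use the present theorem. The supermodular payoffs form a convex cone. By Lemma~\ref{lem:fan}, one $\sigma$ satisfies $\phi_u(\sigma)\ge0$ for all of them.

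\medskip\noindent$(a)\implies(d)$: The finite sums of uncrossings form a convex cone. Suppose that $\mu_E-\mu_F$ is outside its closure. By separation, some continuous function on the simplex has a nonnegative integral against every uncrossing and a negative integral against $\mu_E-\mu_F$. Its homogeneous extension $g$ satisfies the quadrangle inequality. By (O1), so does $z\mapsto g(\pi z)$, where $\pi$ is the prior. This contradicts Lemma~\ref{lem:finite}.

\medskip\noindent$(c)\implies(a)$: Take $\Omega=\{\theta,\theta'\}$ with $\theta<\theta'$, a uniform prior, $T=1$, and $A_1=\{0,1\}$. Strategies are then tests. The payoffs $-\alpha\ind\{\omega=\theta\}$ and $\alpha\ind\{\omega=\theta'\}$ are both supermodular. So the test that imitates $\varphi$ satisfies the two inequalities that define accuracy.

\medskip\noindent$(b)\implies(a)$ and $(d)\implies(a)$: Fix $\theta<\theta'$ and $c\ge0$. On these two states, the choice between $0$ and $x(\theta')-cx(\theta)$ is monotone. By Theorem~\ref{thm:max}, $(x(\theta')-cx(\theta))^+$ satisfies the quadrangle inequality. It also does so on $\R^\Theta_+$ for finite $\Theta$, since ordered triples stay ordered when restricted to two states. Hence either $(b)$ or $(d)$ gives
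\[
\max_\psi\,(E_{\theta'}\psi-cE_\theta\psi)\ \ge\ \max_\varphi\,(F_{\theta'}\varphi-cF_\theta\varphi)\quad\text{for all }c\ge0\,.
\]
The set of pairs $(E_\theta\psi,E_{\theta'}\psi)$ is compact and convex and contains the origin. If accuracy failed for some $\varphi$, separating this set from $(-\infty,F_\theta\varphi]\times[F_{\theta'}\varphi,\infty)$ would contradict the display. \hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:collapse}}

The value of a follow-up problem is convex in the belief, which gives the ``if'' direction. For the converse, fix any finite decision problem $(u_\alpha)_{\alpha\in A}$. Define
\[
q(\theta):=\begin{cases}C\theta&\text{if }\Delta(\theta)<0\,,\\-C(n+1-\theta)&\text{if }\Delta(\theta)>0\,,\end{cases}
\qquad
p_\alpha:=\ind\{\Delta>0\}+\eta\Big(q+\frac{u_\alpha}{\Delta}\Big)\,.
\]
Choose $C$ large and then $\eta>0$ small. Each $p_\alpha$ is then increasing with values in $(0,1)$, so these are the pass probabilities of an admissible menu. With $v_\alpha:=\Delta q+u_\alpha$, the value after the initial signal is
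\[
V^\eta(x)=\max_\alpha\Big\{\big(\ip{\Delta^+}{x}+\eta\ip{v_\alpha}{x}\big)^++\big(-\ip{\Delta^-}{x}-\eta\ip{v_\alpha}{x}\big)^+\Big\}\,.
\]
The two terms correspond to passing and failing the test.

The quotient $(V^\eta(x)-\ip{\Delta^+}{x})/\eta$ is bounded in absolute value by a constant times $|x|$. For strictly positive $x$, it converges as $\eta\downarrow0$ to $\ip{\Delta q}{x}+\max_\alpha\ip{u_\alpha}{x}$. Linear functions have the same expected value under $E$ and $F$. By dominated convergence, $E$ is therefore at least as valuable as $F$ in the problem $(u_\alpha)$. This holds for every finite decision problem at a full-support prior, so $E$ dominates $F$ by the theorem of \citet{Blackwell}. \hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:super}}

Let $S_t$ be the set of feasible action paths of length $t$. It is a lattice, being a projection of a sublattice. Call a function $W$ on $S_t\times X$, homogeneous in the belief, \term{complementary} if
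\[
W(\alpha\vee\alpha',x')+W(\alpha\wedge\alpha',x)\ge W(\alpha,x)+W(\alpha',x')
\]
for all $\alpha,\alpha'\in S_t$ and all ordered pairs $(x,x')$ of unit mass.

The expected period payoff is complementary. Indeed, by \eqref{eq:super}, the function $r_t(\alpha\vee\alpha',\cdot)-r_t(\alpha',\cdot)$ is nondecreasing and is at least $r_t(\alpha,\cdot)-r_t(\alpha\wedge\alpha',\cdot)$, so (O3) applies. Complementarity is preserved by sums and by totally positive transitions. By Lemma~\ref{lem:couple}, it is preserved by taking the expectation over a signal. Hence $G$ is complementary on $S_t$ whenever $V$ is.

Now fix an ordered pair $(x,x')$ of unit mass and $h,h'\in S_{t-1}$. Let $\alpha\in S_t$ be an optimal extension of $h$ at $x$, and let $\alpha'$ be an optimal extension of $h'$ at $x'$. Then $\alpha\vee\alpha'$ extends $h\vee h'$, and $\alpha\wedge\alpha'$ extends $h\wedge h'$. So the inequality for $G$ shows that $V$ is complementary on $S_{t-1}$, which completes the backward induction.

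When $h=h'$, the same inequality shows that $\alpha\vee\alpha'$ is optimal at $x'$. The highest optimal action is therefore nondecreasing in the belief. \hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:bandit}}

Let $v_i(m)$ be the value of playing only arm $i$, with the option to retire at any time for a lump sum $m$. Then $v_i(m)-m$ is the value of an exit problem whose flow payoff is the reward minus $(1-\beta)m$. By Proposition~\ref{prop:super} and truncation, accuracy raises $v_i(m)$ for every $m$ and every belief. It therefore raises the Gittins index, which is $(1-\beta)\inf\{m:v_i(m)=m\}$.

Let rewards be bounded in absolute value by $(1-\beta)B$. Each $v_i$ is convex and nondecreasing, with slope at most one and $v_i(B)=B$. \citet{Whittle} shows that the value of the bandit problem is
\[
B-\int_{-B}^B\prod_iv_i'(m)\dd m\,.
\]
Suppose that arm $1$ becomes more accurate. Let $D\ge0$ be the change in $v_1$, so that $D(B)=0$. The function $w:=\prod_{i\ne1}v_i'$ is nonnegative and nondecreasing. Integrating by parts, the change in the value is
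\[
-\int_{-B}^BD'(m)w(m)\dd m=D(-B)w(-B)+\int_{(-B,B]}D\dd w\ge0\,.
\]
This proves the second claim. \hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:wald}}

Work with beliefs of unit mass, and call a function increasing if it is nondecreasing along ordered pairs. By (O3), $D(x):=\ip{\Delta}{x}$ is increasing. In current units, the values satisfy $W_T=\max\{0,D\}$ and
\[
W_t=\max\{0,C_t,D\}\,,\qquad C_t:=-c+\beta\,W_{t+1}*F_t\,.
\]
We claim that $W_t$ and $D-W_t$ are increasing. This holds at $T$. If it holds at $t+1$, then Lemma~\ref{lem:couple} shows that both $C_t$ and
\[
D-C_t=c+(1-\beta)D+\beta\,(D-W_{t+1})*F_t
\]
are increasing. So are $W_t$ and $D-W_t=\min\{D,D-C_t,0\}$, which proves the claim.

Rank rejecting below sampling, and sampling below accepting. The gain from a higher action over a lower one is $C_t$, $D-C_t$, or $D$. Each is increasing, so the problem is monotone. \hfill\qedsymbol

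\subsection{Proof of Proposition~\ref{prop:tests}}

Describe a sequential test for $E$ by the probabilities $p^L_t,p^H_t\in L^\infty(\rho^t)$ of making each declaration at exactly date $t$, given the first $t$ signals. These are nonnegative, and their partial sums over dates and declarations are at most one. The tests thus form a convex set that is compact in the product of the weak-* topologies. Each inequality in (i)--(iii) says that a continuous affine function on this set is nonnegative.

By Lemma~\ref{lem:fan}, it suffices to satisfy any finite nonnegative combination of these inequalities. Such a combination involves dates up to some $T$ and a finite set of states, to which we add $\theta_0$ and $\theta_1$. It asks for a test based on $E$ that earns at least as much as the given test in the following problem, with a prior of equal weights. At each date up to $T$, the agent declares low, waits, or declares high. Waiting at $T$ ends the problem. For each date she receives:
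\begin{itemize}
\item in states $\theta\le\theta_0$, a reward if she has declared low by then, and a penalty if she has declared high;
\item in states $\theta\ge\theta_1$, a reward if she has declared high by then, and a penalty if she has declared low;
\item in states $\theta\in[\theta_0,\theta_1]$, a reward if she has made either declaration by then.
\end{itemize}
By Remark~\ref{rmk:positive} and the proof of Theorem~\ref{thm:dynamic}, it is enough to show that this problem is monotone on strictly positive beliefs. Rank low below waiting, and waiting below high. Fix a date and an ordered pair $(x,x')$ of strictly positive beliefs.

Let $v(\theta)$ be the payoff of declaring high now minus the expected payoff of any other continuation plan. Declaring high now is the worst plan in states below $\theta_0$ and the best plan in states above $\theta_0$. So $v\le0$ below $\theta_0$ and $v\ge0$ above it. Rescale $x'$ so that $x'(\theta_0)=x(\theta_0)$. Then $x'-x$ has the same sign pattern as $v$ and vanishes at $\theta_0$, so $\ip{v}{x'}\ge\ip{v}{x}$. Hence, if high is optimal at $x$, it is optimal at $x'$.

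Next let $v(\theta)$ be the expected payoff of any plan minus the payoff of declaring low now. Then $v\le0$ below $\theta_1$ and $v\ge0$ above it. Rescaling so that $x'(\theta_1)=x(\theta_1)$ again gives $\ip{v}{x'}\ge\ip{v}{x}$. Take the supremum over plans that begin with waiting or with high. It follows that if one of these two actions is optimal at $x$, then one of them is optimal at $x'$.

Together, these show that the highest optimal action is nondecreasing. \hfill\qedsymbol

\end{document}
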